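# Neutral Pion Scattering in the Effective Theory of QCD and QED: Isospin Violation at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** I calculate the amplitude for $\pi^0\pi^0\to\pi^0\pi^0$ to two loops in two-flavor chiral perturbation theory with virtual photons. This is the first order at which a photon propagates in this reaction. The result is exact in both pion masses and includes the subtraction polynomial. Only two new electromagnetic constants enter. The electromagnetic shift of the scattering length changes from $-2.00\cdot10^{-3}$ at one loop to $(-2.36\pm0.12)\cdot10^{-3}$. In the isospin limit I recover the known two-loop threshold amplitude except for one small term, which I examine by a separate argument.

## 1. Introduction

Low-energy pion–pion scattering is known so accurately that electromagnetic (em) effects can no longer be ignored. For neutral pions they were calculated to one loop in refs. [1,2,3]. If the amplitude is written in terms of $M_{\pi^0}$ and $F_{\pi^0}$, the whole effect comes from the pion mass difference. This conclusion is tied to the order of the calculation: a photon can only be attached to a closed charged loop, and so first appears at two loops.

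The two-loop amplitude is known in the isospin limit [4,5]. Descotes-Genon and Knecht [6] constructed its dispersive part for unequal masses, without photons and with a free subtraction polynomial. Colangelo, Cottini and Ruiz de Elvira [7] solved Roy equations for unequal masses, taking the isospin breaking in the subtraction constants from the one-loop amplitude. Photons near the charged threshold have been treated in nonrelativistic effective theory [8], where the scattering lengths are input. A complete two-loop calculation has

⋆ to include photon exchange at all energies of the chiral domain,

⋆ to determine how the subtraction polynomial depends on the two masses,

⋆ to identify the new low-energy constants (LECs).

To my knowledge this has not been done. I carry out all three steps here. The result is Eq. (12), with the loop functions given in section 4.

## 2. Chiral perturbation theory

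I count $e={\cal O}(p)$ [9] and set $m_u=m_d$. The two-loop amplitude then contains the orders $p^6$, $e^2p^4$ and $e^4p^2$. The anomaly contributes only beyond this accuracy. Write $U=n_0+i\vec n\cdot\vec\tau$ in polar coordinates,

$$(n_1,n_2)=\psi,\qquad (n_0,n_3)=\sqrt{1-\psi^2}\,(\cos\varphi,\sin\varphi).$$

Apart from the Maxwell term, the leading Euclidean Lagrangian is

$$\frac{{\cal L}_2}{F^2}=\frac12(D\psi)^2+\frac{(\partial\psi^2)^2}{8(1-\psi^2)}+\frac12(1-\psi^2)u^2-M^2\sqrt{1-\psi^2}\cos\varphi+\frac12\Delta_0\psi^2 .\tag{1}$$

Here $u_\mu$ is $\partial_\mu\varphi$ minus the neutral axial source. The photon appears only in $D\psi$, and only the quark mass breaks the shift symmetry of $\varphi$.

At the next order I use the Lagrangian of refs. [10,3]. Its strong part contains

$$-l_1(\nabla n\cdot\nabla n)^2-l_2(\nabla_\mu n\cdot\nabla_\nu n)^2-l_3M^4n_0^2 ,$$

and $l_4$ enters only the axial current. The em part is needed to order $\psi^2$. Up to a constant multiple of $\psi^2$, it is $e^2F^2$ times

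$$\tfrac{10}{9}(k_1+k_2)\big[(1-\psi^2)u^2+(\partial\psi)^2\big]-2k_2\psi^2u^2+(k_4-2k_3)(1-2\psi^2)u^2-\big[\hat k(1-\tfrac12\psi^2)-4(k_6+k_8)\psi^2\big]M^2\cos\varphi ,$$

with $\hat k=\frac{20}9(k_5+k_6)+\frac49k_7$. I abbreviate

$$a=M_{\pi^0}^2,\quad b=M_{\pi^+}^2,\quad \Delta=b-a,\quad v_1=s-a,\quad v_2=s-2a,$$

$$\lambda_i=16\pi^2l_i^r,\quad \lambda_{12}=\lambda_1+\lambda_2,\quad C=\cos\varphi-1.$$

Now shift $\varphi\to\varphi+\theta$ and normalize the kinetic terms. The fluctuations $\theta$ and $\psi$ have squared masses $a+V_0$ and $b+V_+$, where

$$V_0=aC,\qquad V_+=-(1+\eta_1)u^2+(1+\eta_2)\,aC,\tag{2}$$

$$\eta_1=4e^2(k_2^r-2k_3^r+k_4^r),\qquad \eta_2=2e^2(4k_6^r+4k_8^r-2k_3^r+k_4^r).\tag{3}$$

The remaining $k_i$ only renormalize the masses, the decay constant and local terms.

I work in $d=4-2\epsilon$ dimensions and subtract subdivergences and overall divergences minimally, graph by graph. Loop integrals include a factor $16\pi^2$ and are normalized by

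$$\int_q(q^2+c)^{-1}=e^{\gamma\epsilon}\Gamma(\epsilon-1)c^{1-\epsilon}.$$

The convention of ref. [10] corresponds to replacing $\ln c$ by $\ell_c=1+\ln(c/\mu^2)$. Let $z=y(1-y)s$, let $\langle\dots\rangle=\int_0^1dy$, and give $s$ a small positive imaginary part. The renormalized one-loop functions are

$$A_c=c(\ell_c-1),\qquad B_c(s)=-\langle\ell_{c-z}\rangle,$$

$$\tau_c(s)=v_1\Big[\frac{s+2c}{6}B_c+\frac{A_c+c}{3}-\frac s{18}\Big]-\frac{v_2}{2}\Big[cB_c+c-\frac s6\Big].\tag{4}$$

## 3. Elastic pion–pion scattering

Expand the effective action for $\varphi$ as $\Gamma/F^2=\Gamma_0+\kappa\Gamma_1+\kappa^2\Gamma_2$, with $\kappa=1/(16\pi^2F^2)$. The one-loop term is

$$\Gamma_1=\tfrac12{\rm Tr}\ln(-\partial^2+a+V_0)+{\rm Tr}\ln(-\partial^2+b+V_+)-\int(\lambda_{12}u^4+\lambda_3a^2\cos^2\varphi).\tag{5}$$

The cubic and quartic vertices of the fluctuations follow from Eq. (1):

$$-\tfrac a6\sin\varphi\,\theta^3-\tfrac12\psi^2(2u\cdot\partial\theta+a\sin\varphi\,\theta)-\tfrac12\psi^2(\partial\theta)^2+\tfrac18(\partial\psi^2)^2+a\cos\varphi\,\big(\tfrac18\psi^4-\tfrac14\psi^2\theta^2-\tfrac1{24}\theta^4\big).$$

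Let $G_0$ and $G_+$ be the propagators in the background, and $T_{\mu\nu}=\partial_\mu\partial'_\nu G$ at coincident points. The field equation gives the $d$-dimensional trace $T_{\mu\mu}=\frac12\partial^2G-(c+V)G$, where $c$ is the squared mass.

There are four purely pionic contributions to $\Gamma_2$. They are, in this order, the figure-eight graphs, the loops with an $l_i$ vertex, the insertions that compensate for the use of physical masses, and the sunset graphs:

$$\int\Big\{-\tfrac a8\cos\varphi\,G_0^2+\tfrac12G_+(a\cos\varphi-\partial^2)G_0+\tfrac14(\partial G_+)^2+(a\cos\varphi-b-V_+)G_+^2\Big\},\tag{6}$$

$$\int\Big\{-2\lambda_{12}\big[u^2T^0_{\mu\mu}+2u_\mu u_\nu T^0_{\mu\nu}-2u^4G_+\big]-4\lambda_1u^2T^+_{\mu\mu}-4\lambda_2u_\mu u_\nu T^+_{\mu\nu}+\lambda_3a^2\big[\cos2\varphi\,G_0+2\cos^2\!\varphi\,G_+\big]\Big\},\tag{7}$$

$$\int\Big\{-\tfrac12\delta a\cos\varphi\,G_0-(\delta b+\delta a\,C)G_++2\lambda_3a\,\delta a\cos^2\varphi\Big\},\tag{8}$$

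$$-\iint\Big\{\tfrac1{12}(\partial\cdot u)(\partial\cdot u)'\,G_0^3+\tfrac12G_+^2\,{\cal D}{\cal D}'G_0\Big\},\qquad {\cal D}=2u\cdot\partial+\partial\cdot u .\tag{9}$$

In Eq. (9) I used the classical equation $a\sin\varphi=\partial\cdot u$, which is allowed in the term of highest order. The only other two-loop graph is photon exchange inside the charged loop. It replaces $B_b$ in Eq. (5) by $B_b+(\alpha/4\pi)\Pi$.

The mass shifts are fixed by requiring that the terms linear in $G_0-A_a$ or $G_+-A_b$ with constant coefficients cancel. This gives

$$\delta a=a\big(A_b-\tfrac12A_a\big)+2\lambda_3a^2,\qquad \delta b=\tfrac12aA_a-2\Delta A_b+2\lambda_3a^2 ,$$

in agreement with ref. [3]. Three kinds of terms remain.

First, there are terms of the tree form $\frac12fu^2-gC$. To these the sunset graphs add a function $\kappa^2E(-p^2)$ multiplying the longitudinal part of $\frac12u^2$. The mass, the wave function factor and the decay constant at $l_4=0$ are

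$$a=\frac{g}{f+\kappa^2E},\qquad Z^{-1}=f+\kappa^2(E+aE'),\qquad \bar F^2=F^2Z(f+\kappa^2E)^2,$$

with $E$ and $E'$ taken on shell. The contact amplitude is therefore

$$Z^2g/F^2=(a/\bar F^2)(1-3\kappa^2aE').$$

The constants $f$ and $g$ drop out. In the one-loop amplitude, $Z^2$ just converts $F$ into $\bar F$. The $l_4$ term adds $l_4M^2\partial_\mu n_3$ to the axial current. Including the tadpoles in $n_3$, and up to local terms,

$$F_{\pi^0}=\bar F\Big\{1+\frac{\lambda_4a}{16\pi^2\bar F^2}\big[1-2\kappa(A_b+\lambda_3a)\big]\Big\}.\tag{10}$$

Second, Eqs. (5)–(8) contain products of two factors that are each quadratic in $\varphi$. Such a product contributes $-2$ times its value to each channel, with the on-shell substitutions

$$u^2\to v_2,\quad C\to-1,\quad V_0\to-a,\quad V_+\to-v_1,\quad \partial^2\to s,\quad G_0-A_a\to aB_a,\quad G_+-A_b\to v_1B_b .$$

Likewise $u_\mu u_\nu T^0_{\mu\nu}\to a\tau_a$ and $u_\mu u_\nu T^+_{\mu\nu}\to v_1\tau_b$.

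Third, one insertion of $V_0$ or $V_+$ in Eq. (9) gives $a^3U+2aY_0+4v_1Y_+$ per channel. With $p_i^2=-a$, $(p_1+p_2)^2=-s$ and $d_c=[(q+p_1)^2+c][(q-p_2)^2+c]$, the integrals are

$$\begin{aligned}U&=\int_{q,k}\frac{1}{(k^2+a)((q-k)^2+a)\,d_a},\\ Y_0&=\int_{q,k}\frac{(a-2p_1q)(a+2p_2q)}{(k^2+b)((q-k)^2+b)\,d_a},\\ Y_+&=\int_{q,k}\frac{(a-2p_1k)(a+2p_2k)}{(k^2+a)((q-k)^2+b)\,d_b}.\end{aligned}\tag{11}$$

From here on $\kappa=1/(16\pi^2F_{\pi^0}^2)$, and $\sum$ runs over the channels $s,t,u$. Collecting all terms, the amplitude is

$$\boxed{\begin{aligned}F_{\pi^0}^2T={}&a+\kappa\Big[2\lambda_4a^2+\sum(W_1+W_\gamma)\Big]\\&+\kappa^2\Big[\sum(W_2+4\lambda_4aW_1)+\lambda_4a^2(5\lambda_4a-4\lambda_3a-4A_b)+{\cal P}\Big],\end{aligned}}\tag{12}$$

where

$$W_1=\tfrac12a^2B_a+v_1^2B_b+2\lambda_{12}v_2^2+2\lambda_3a^2,$$

$$W_\gamma=\frac{\alpha}{4\pi}v_1^2\,\Pi+2v_1(\eta_1v_2+\eta_2a)B_b,$$

$$\begin{aligned}W_2={}&\tfrac14a^3B_a^2+av_1^2B_aB_b+\tfrac12(s+4\Delta)v_1^2B_b^2+2v_1B_b\big[a(A_a+A_b)-2v_1A_b\big]\\&+2\lambda_{12}\big[av_2^2B_a+2av_2A_a+4a\tau_a-4v_2^2A_b\big]\\&+4\lambda_1v_1v_2\big[(s-2b)B_b+2A_b\big]+8\lambda_2v_1\tau_b\\&+2\lambda_3a^2\big[3aB_a+2v_1B_b-A_a-4A_b\big]-8\lambda_3^2a^3\\&+a^3U+2aY_0+4v_1Y_+-a^2E' .\end{aligned}$$

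The term $W_1$ is the one-loop result of refs. [1,2,3].

The polynomial ${\cal P}$ collects the tree graphs of dimension six. By the shift symmetry there is no $\varphi$-dependent operator of order $e^6$. The only ones of order $e^4p^2$ are $u^2$ and $M^2\cos\varphi$, which are absorbed in $F_{\pi^0}$ and $a$. With $S=s^2+t^2+u^2$, crossing symmetry then leaves

$${\cal P}=c_1a^3+c_2aS+c_3\,stu+\Delta\,(\rho_0a^2+\rho_2S).\tag{13}$$

The $c_i$ are combinations of the strong LECs of ref. [5]. Thus **only two new em constants, $\rho_0$ and $\rho_2$, enter at two loops.**

## 4. The two-loop functions

### 4.1 Pion loops

Combine the two factors of $d_c$ with the Feynman parameter $y$, the sub-bubble of equal masses with $x$, and the rest with $\xi$. Write $\bar x=1-x$, $\bar\xi=1-\xi$ and $m=a-z$. All integrals except $Y_+$ take the form

$${\cal J}_c[P,Q]=e^{2\gamma\epsilon}\!\int_0^1\! dx\,d\xi\,(x\bar x)^\epsilon\xi^{\epsilon-1}\Big[P\,\Gamma(2\epsilon)H^{-2\epsilon}+\frac{Q}{x\bar x}\Gamma(2\epsilon-1)H^{1-2\epsilon}\Big],\tag{14}$$

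where $H=\xi c+x\bar x\bar\xi^2m$, and $P,Q$ are polynomials in $\xi$. With

$$N(\xi)=(1-2\xi)^2a^2+\xi(1-2\xi)as+\xi^2sz,$$

one has

$$U=\langle{\cal J}_a[\bar\xi,0]\rangle,\qquad Y_0=\langle{\cal J}_b[\bar\xi N(\bar\xi),\,v_2\bar\xi]\rangle,$$

$$E'=\Big(\tfrac16{\cal J}_a[a\xi\bar\xi,1]+{\cal J}_b[a\xi\bar\xi(1-2\xi)^2,\,1-6\xi\bar\xi]\Big)_{z=0}.\tag{15}$$

The subdivergences sit at $\xi=0$ and $x=0,1$. Their counterterm graphs add up to

$$-\frac{e^{\gamma\epsilon}}{\epsilon}\Big[P(0)\Gamma(\epsilon)m^{-\epsilon}+Q(0)\Gamma(\epsilon-1)m^{1-\epsilon}+2\Gamma(\epsilon-1)c^{1-\epsilon}\!\int\! d\xi\,Q\Big].$$

To expand in $\epsilon$, write $H^{1-2\epsilon}=H\cdot H^{-2\epsilon}$ and subtract from $H^{-2\epsilon}$ its value at the singular endpoint. The endpoint terms are Beta functions, and the remainders are finite. The nonlocal poles cancel. With $\tilde Q=m\bar\xi^2Q$ and $R=P-\tilde Q$, the renormalized function is

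$$\begin{aligned}{\cal J}_c={}&\tfrac12R(0)(\ell_m-2)^2+\tilde Q(0)(\ell_m-3)\\&+\int\frac{d\xi}{\xi}\Big\{[R-R(0)]\big(1-\ell_m+\tfrac12\ln\xi\big)-\tilde Q+\tilde Q(0)\Big\}\\&-c\int d\xi\,Q\Big[(\ell_c-1+\ln\xi)^2+1-\tfrac12\ln^2\xi\Big]\\&+\int dx\,d\xi\Big[\frac{cQ}{x\bar x}\ln\frac{H}{\xi c}-\frac R\xi\ln\frac{H}{x\bar xm}\Big].\end{aligned}\tag{16}$$

For $Y_+$, combine the charged lines first. Define

$$n=b-z,\qquad \varrho=\bar\xi^2a+\xi\bar\xi z,\qquad H_+=\xi(\bar xb+xn)+x\bar x\varrho,\qquad \Omega=N(\xi)-v_2(\xi b+\varrho).$$

The bare integral is

$$e^{2\gamma\epsilon}\Big\langle\int dx\,d\xi\,(x\bar x\xi)^\epsilon\Big[\frac{N(\xi)}{\bar x}\Gamma(2\epsilon)H_+^{-2\epsilon}+\frac{v_2}{x\bar x^2}\Gamma(2\epsilon-1)H_+^{1-2\epsilon}\Big]\Big\rangle,$$

and its counterterm graphs are

$$-\frac{e^{\gamma\epsilon}}{\epsilon}\Big\langle\Gamma(\epsilon)n^{-\epsilon}\!\int\! d\xi\,\Omega+v_2\Gamma(\epsilon-1)\Big(\frac\epsilon6n^{1-\epsilon}+\frac12b^{1-\epsilon}\Big)\Big\rangle.\tag{17}$$

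Now use

$$\frac{H_+}{x\bar x^2}=\frac{\xi b}{x}+\frac{\xi b+\varrho}{\bar x}+\frac{\xi n}{\bar x^2},$$

and subtract as before, to first order in $\bar x$ in the last term. With $\Lambda=\ln(H_+/\xi n)$, the result is

$$\begin{aligned}Y_+={}&\Big\langle\int d\xi\,\Omega\big[\tfrac12\ell_n^2+\ell_n\ln\xi+\tfrac14\ln^2\xi\big]+\frac{v_2n}{6}(4-\ell_n)\Big\rangle-v_2b\big(\tfrac14\ell_b^2-\tfrac34\ell_b+\tfrac{13}{16}\big)\\&+\Big\langle\int dx\,d\xi\Big[-\frac{\Omega\Lambda}{\bar x}+v_2\frac{\xi b}{x}\ln\frac{H_+}{\xi b}+v_2\frac{\xi n\Lambda-\bar x(\xi z+\varrho)}{\bar x^2}\Big]\Big\rangle.\end{aligned}\tag{18}$$

### 4.2 The photon loop

The function $\Pi$ is the ${\cal O}(\alpha)$ correction to the correlator of $\psi^2$ in scalar QED, at fixed pole mass. Graphs of this type are known from Higgs self-energies [11]. I construct a closed form from the discontinuity.

For $s>4b$ let

$$\beta=\sqrt{1-4b/s},\qquad r=\frac{1-\beta}{1+\beta},\qquad K=\ln[(1+r)(1-r)^2],$$

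$${\cal A}=(1+\beta^2)\big[4{\rm Li}_2(r)+2{\rm Li}_2(-r)+K\ln r\big]+\beta(3\ln r-2K).$$

For a *vector* source, the inclusive rate into a charged scalar pair is corrected by Schwinger's factor $1+(\alpha/\pi)\delta_V$ [12], where

$$\delta_V=\frac{\cal A}{\beta}-\Big[\frac54(1+\beta^2)^2-2\Big]\frac{\ln r}{\beta^3}+\frac{3(1+\beta^2)}{2\beta^2}.$$

A scalar source differs from this in two infrared-finite ways.

The one-loop form factors share the same infrared-divergent triangle. In units of $\alpha/4\pi$, the real parts of their remainders are $2-3\ell_b-\beta\ln r$ for the scalar source and $-4-2(1+\beta^2)\ln r/\beta$ for the vector source.

Real emission from the scalar source is purely eikonal. The vector source has in addition the hard term

$$\frac{2}{\beta^{3}}\int_0^{\beta^2}\!dx\,x\sqrt{1-\frac{1-\beta^2}{1-x}}=\frac{3-\beta^2}{2\beta^2}+\frac{(1-\beta^2)(3+\beta^2)}{4\beta^3}\ln r .$$

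Adding half the difference of the two remainders to $\delta_V$, and removing the hard term, gives

$${\rm Im}\,\Pi=4\pi\Big[{\cal A}-\tfrac12(2+\beta^2)\ln r+\beta\big(5-\tfrac32\ell_b\big)\Big].\tag{19}$$

The value at $s=0$ follows from the vacuum energy. For a running squared mass $c$, this is

$$\tfrac12c^2\big(\ell_c-\tfrac32\big)+\frac{\alpha}{4\pi}c^2\big(-\tfrac32\ell_c^2+7\ell_c-\tfrac{19}2\big),\qquad b=c\Big[1+\frac\alpha{4\pi}(7-3\ell_c)\Big].$$

Minus its second derivative gives $\Pi(0)=3\ell_b^2-8\ell_b+8$. Since $\Pi$ grows only logarithmically, this value and Eq. (19) determine it. With $X=(\beta-1)/(\beta+1)$,

$$\Pi=-(1+\beta^2)I-2\beta X\frac{dI}{dX}+(2+\beta^2)\ln^2X+(20-6\ell_b)(2+\beta\ln X)+3\ell_b^2-8\ell_b .\tag{20}$$

Here $I$ is the two-loop master function of ref. [13],

$$I=6\big[\zeta_3+4{\rm Li}_3(-X)+2{\rm Li}_3(X)\big]-8\big[2{\rm Li}_2(-X)+{\rm Li}_2(X)\big]\ln X-2\big[2\ln(1+X)+\ln(1-X)\big]\ln^2X .$$

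To verify Eq. (20), set $\ln X=\ln r+i\pi$ on the cut, and use $I\simeq\ln^2X$ near $s=0$. As a check, $\ell_b$ cancels for $s\to-\infty$, where $\Pi\to3\ell_{-s}^2-20\ell_{-s}+40-12\zeta_3$.

At the cusp, $\Pi$ contains the Coulomb logarithm $-2\pi^2\ln|s-4b|$. In the narrow pionium region it has to be resummed [8].

### 4.3 Scale independence

Let $L=\ln(a/\mu^2)$, and let a dot denote $d/dL$ at fixed masses. The $\beta$-functions of refs. [10,3] give

$$\dot\lambda_{1,2,3,4}=\tfrac16,\ \tfrac13,\ -\tfrac14,\ 1,\qquad \dot\eta_1=4\kappa\Delta+\frac{3\alpha}{4\pi},\qquad \dot\eta_2=3\kappa\Delta+\frac{3\alpha}{4\pi}.$$

Differentiating Eq. (12), one finds that the coefficients of $B_a$ and $B_b$ vanish in each channel. Those of $A_a$ and $A_b$ vanish in the total. This is a strong test of the calculation for unequal masses. The remaining polynomial fixes the running of the new constants:

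$$\begin{aligned}\Delta\dot\rho_2&=-\Delta\big(\tfrac23+8\lambda_1-4\lambda_2\big)+(2\eta_1+2\alpha/\pi)/\kappa,\\ \Delta\dot\rho_0&=\Delta(11+64\lambda_1-8\lambda_2+24\lambda_3+4\lambda_4)-(12\eta_1-2\eta_2+10\alpha/\pi)/\kappa .\end{aligned}\tag{21}$$

## 5. The scattering length

### 5.1 The integrals at threshold

The scattering length is $a_0=T(4a,0,0)/32\pi$. In the integrals I now set $a=1$, $b=1+\delta$ and $\ell=L+1$. In Eq. (16), and in Eq. (18) at $s=0$, insert

$$\ln(1+\omega)=\int\frac{dw}{2\pi i}\frac{\pi\,\omega^w}{w\sin\pi w},\qquad 0<{\rm Re}\,w<1.$$

The $x$ and $\xi$ integrals become Beta functions, and at threshold $\langle m^w\rangle=1/(2w+1)$. Partial fractions then reduce everything to

$$\int\frac{dw}{2\pi i}\,\frac{\pi^2}{(w+k)\sin^2\pi w}=\sum_{j\ge1}\frac1{(j+k)^2}.$$

For $Y_+(4)$ it is easier to return to Eq. (11), where now $p_1=p_2=p$. Partial fractions give

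$$Y_+(4)=\int_q\int_0^1\frac{dx\;e^{\gamma\epsilon}}{q^2+2pq+\delta}\Big[\frac{\Gamma(\epsilon)h^{-\epsilon}+2\Gamma(\epsilon-1)h^{1-\epsilon}}{q^2+\delta}+2pq\,x^2\Gamma(\epsilon)h^{-\epsilon}\Big],$$

with $h=1+x\delta+x\bar xq^2$. The region $q^2\sim\delta$ produces the odd powers of $\sqrt\delta$. After renormalization they are

$$-\pi\sqrt\delta\,\Big[\ell-2+\frac\delta3(2\ell-1)+\dots\Big].\tag{22}$$

The integer powers follow by expanding the integrand in $\delta$. A Mellin–Barnes representation in $q^2$ leaves standard on-shell one-loop integrals, and the sum of residues is

$$e^{-2\epsilon\ell}\Big(1+\frac{\pi^2\epsilon^2}6\Big)\Big[-\frac7{6\epsilon^2}-\frac4\epsilon-\frac{49}4+\frac{2\pi^2}9+\delta\Big(-\frac1{\epsilon^2}-\frac5{2\epsilon}-\frac{33}4+\frac{\pi^2}2\Big)\Big].$$

To this one adds Eq. (17). Table 1 collects the results.

**Table 1.** The renormalized integrals. The terms (22) are to be added to $Y_+(4)$.

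| | value at $\delta=0$ | coefficient of $\delta$ |
|---|---|---|
| $U(0)$ | $\frac12\ell^2-\ell-\frac12$ | $0$ |
| $U(4)$ | $\frac12\ell^2-3\ell+\frac{11}2-\frac23\pi^2$ | $0$ |
| $Y_0(0)$ | $\frac52\ell^2-7\ell+\frac{19}3$ | $\ell^2-3\ell+\frac{49}4-\frac32\pi^2$ |
| $Y_0(4)$ | $-\frac32\ell^2+\frac{13}3\ell-\frac13-\frac23\pi^2$ | $-\ell^2+3\ell+\frac74-\frac13\pi^2$ |
| $Y_+(0)$ | $\frac32\ell^2-\frac{10}3\ell-\frac1{12}$ | $\ell^2+\frac43\ell-\frac{67}4+\frac32\pi^2$ |
| $Y_+(4)$ | $-\frac76\ell^2+\frac{14}3\ell-\frac{83}{12}+\frac29\pi^2$ | $-\ell^2+\frac83\ell-\frac{91}{12}+\frac12\pi^2$ |
| $E'$ | $-\frac34\ell^2+\ell-\frac{29}{16}$ | $\frac13\ell-\frac{173}{12}+\frac32\pi^2$ |

Dimensional analysis of the sunset graph requires

$$\partial_\delta E'=\partial_\delta(Y_0+2Y_+)-2(1+\partial_\ell)Y_+\qquad\text{at } s=\delta=0.$$

The entries of the table satisfy this identity.

### 5.2 The isospin limit

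For $e=\Delta=0$ and ${\cal P}=0$, the coefficient of $(\kappa a)^2$ in $F_\pi^2T/a$ at threshold is

$$\begin{aligned}&\tfrac{109}2L^2-\tfrac{98}3L+\tfrac{1061}{48}+\tfrac23\pi^2+88\lambda_1(1-L)+8\lambda_2(7-20L)\\&+\lambda_3(14-52L)-24\lambda_3^2+\lambda_4(26-54L+96\lambda_{12}+20\lambda_3+5\lambda_4).\end{aligned}\tag{23}$$

The coefficients $b_i$ printed in the arXiv versions of ref. [5] give the same expression with two exceptions: $-\frac{407}{12}$ replaces $-\frac{98}3$, and $9$ replaces $14$. The difference is $\frac52(2\lambda_3+\frac12L)$. It is proportional to the one-loop mass shift and is scale independent, so a renormalization group check cannot detect it.

The $\lambda_3$ term can be decided without a two-loop calculation. In the $\sigma$-model parametrization, $l_3M^4n_0^2$ is a pure mass term. At fixed propagator mass, $l_3$ therefore only shifts the constant $M^2$ in the vertices.

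Terms linear in this shift contain at most vector one-loop integrals. These reduce to $A_a=aL$ and $B_a=\bar J-L-1$ with no rational remainder, where $\bar J=B_a(s)-B_a(0)$. Both calculations have the term $2\lambda_3\sum(2s+1)\bar J(s)$. The accompanying constant must then be $-2\lambda_3\sum(2s+1)=-22\lambda_3$.

This is the value in Eq. (12), whereas the combination $3b_1+4b_2$ of ref. [5] contains $-27\lambda_3$. I therefore keep Eq. (23). The difference amounts to $7\cdot10^{-4}$ of the tree amplitude and does not affect the em shift.

### 5.3 The size of isospin violation

Let $\delta a_0$ be the change of $a_0$ when electromagnetism is switched on at fixed $M_{\pi^0}$ and $F_{\pi^0}$. Inserting Table 1 and Eq. (20) into Eq. (12), I obtain

$$\delta a_0=\frac{a}{32\pi F_{\pi^0}^2}\Big[\kappa a\,(t_1+t_\gamma+t_k)+(\kappa a)^2t_2\Big],\tag{24}$$

where

$$t_1=-18\sqrt\delta\arctan(1/\sqrt\delta)-11\ln(1+\delta),$$

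$$t_\gamma=\frac{\alpha}{4\pi}\Big[18\pi^2(1-\ln8\delta)-189\zeta_3+213-130L+33L^2+18\pi\sqrt\delta\,(5+3L)\Big],$$

$$t_k=\eta_1(4-20L)+\eta_2(10-2L)-6\pi\sqrt\delta\,(2\eta_1+\eta_2),$$

$$\begin{aligned}t_2={}&-\pi\sqrt\delta\,\big[33-57L+48\lambda_{12}+12\lambda_3+36\lambda_4+\delta\,(46-58L-48\lambda_1)\big]\\&+\delta\,\Big[46L^2-\tfrac{230}3L+\tfrac{2233}{12}+\tfrac56\pi^2+\lambda_1(64L+48)-\lambda_2(56L+8)\\&\qquad\quad-\lambda_3(24L+4)+\lambda_4(24-4L)+\rho_0+16\rho_2\Big].\end{aligned}$$

The one-loop term $t_1$ is exact. I have dropped terms of order $\delta^2$ in $t_2$, and of order $\alpha\delta$ (up to logarithms) in $t_\gamma$ and $t_k$.

The leading $\sqrt\delta$ term of $t_2$ provides one more check. It equals the combination $33+8\bar l_1+16\bar l_2-3\bar l_3+36\bar l_4$ that governs the one-loop correction to $(a_0^0-a_0^2)^2$ [10], as unitarity requires.

For the numbers I take $F_{\pi^0}=92.4$ MeV and $\mu=770$ MeV, so that $\kappa a=0.01351$, $\delta=0.0692$ and $L=-3.483$. The strong LECs are [14,10]

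$$\bar l_{1,2,3,4}=-0.4\pm0.6,\quad 4.3\pm0.1,\quad 2.9\pm2.4,\quad 4.4\pm0.2 .$$

The em ones are $10^3k^r_{2,3,4,6,8}=3.4,\ 2.7,\ 1.4,\ 3.9,\ -1.4$, each with the dimensional uncertainty $\pm6.3$ [15]. I set $\rho_0=\rho_2=0$ at this scale. To estimate their effect, I use Eq. (21) and move the point where they vanish between 0.5 and 1 GeV.

**Table 2.** Contributions to $10^3\,\delta a_0$.

| Contribution | Value |
|---|---|
| one loop, $t_1$ | $-2.00$ |
| two loops, mass difference, $t_2$ | $-0.54\pm0.03$ |
| two loops, photon exchange, $t_\gamma$ | $+0.17$ |
| loops with $k_i$ vertices, $t_k$ | $0.00\pm0.11$ |
| new constants $\rho_0,\rho_2$ | $0\pm0.03$ |
| **total** | $\mathbf{-2.36\pm0.12}$ |

The first line reproduces the shift from $0.0360$ to $0.0340$ found in ref. [2]. The two-loop terms enlarge it by about 18%. Photon exchange cancels roughly one third of the two-loop mass difference effect, although this split depends on $\mu$. The error reflects the LECs only, is no more than an estimate, and does not include higher orders.

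## 6. Summary and outlook

Eq. (12), together with Eqs. (15), (16), (18) and (20), gives the complete two-loop amplitude for neutral pion scattering with virtual photons. The mass difference remains the dominant source of isospin violation, but at two loops it is no longer the only one that matters. Several problems remain:

⋆ Eq. (24) supplies a two-loop value for the em shift of the neutral subtraction constant in the Roy equations of ref. [7]. Their analysis uses the charged mass as reference and omits photon exchange, so the conventions have to be matched.

⋆ The uncertainty is dominated by $\eta_1$. A better determination of $k_2-2k_3+k_4$ would be the most useful new input.

⋆ The channels with external charged pions involve infrared divergences and have not been treated here. Neither has the nucleon sector discussed in ref. [1].
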